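\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\nf}{\mathfrak n_4}
\newcommand{\gb}{\bar g}
\newcommand{\qb}{\bar q}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The Enriques orbifold of the small $\mathcal N=4$ algebra]{Strong generators for the Enriques orbifold of the small $\mathcal N=4$ superconformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig, Linshaw and Riedler proved, with the help of a computer, that the global sections of the chiral de Rham complex on a complex Enriques surface form a vertex algebra of type $\mathcal W(1,2,4^4;\frac32^2,\frac72^2)$. We derive this from the level one identity $\partial J^+=\no{JJ^+}$ and the zero modes of two supercurrents. We also prove by hand their theorem on the $\mathbb Z/2\mathbb Z$-orbifold of the universal small $\mathcal N=4$ algebra, and extend it to the two levels they exclude.
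\end{abstract}

\maketitle

\section{Introduction}

The small $\mathcal N=4$ vertex superalgebra $V^k(\nf)$ is generated by $\mathfrak{sl}_2$ currents $J,J^\pm$ of level $k$, a Virasoro field $T$, and four odd fields $G^\pm,Q^\pm$ of weight $\frac32$. It has an involution $\sigma$ that fixes the $\mathcal N=2$ fields $J,T,Q^\pm$ and negates $J^\pm,G^\pm$. Creutzig, Linshaw and Riedler \cite{CLR} found minimal strong generators for the $\sigma$-invariants in $V^k(\nf)$ and in its simple quotient $L_k(\nf)$. The purpose of this paper is to give short proofs of their two central results on these orbifolds.

\subsection{Chiral de Rham complex of Enriques surfaces}
Let $\Omega^{CdR}$ be the chiral de Rham sheaf of Malikov, Schechtman and Vaintrob \cite{MSV}. Song \cite{Son} showed that its algebra of global sections is $L_1(\nf)$ on a $K3$ surface and $L_1(\nf)^\sigma$ on an Enriques surface. The structure of the latter algebra is Theorem 1.1 of \cite{CLR}.

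\begin{thm}\label{thm:A}
For every complex Enriques surface $X$, the vertex algebra $H^0(X,\Omega^{CdR})$ is of type $\mathcal W(1,2,4^4;\frac32^2,\frac72^2)$.
\end{thm}

The proof in \cite{CLR} passes through the $U(1)$-orbifolds of the affine, $\mathcal N=2$ and $\mathcal N=4$ algebras, then through $V^k(\nf)^\sigma$, and ends with a computer search for singular vectors. We know of no other proof. Ours uses none of these steps. Modulo products and derivatives, the orbifold is spanned by the $\mathcal N=2$ fields and by quadratic fields. The identity $\partial J^+=\no{JJ^+}$ shows that $\no{(\partial^nJ^+)x}$, for $x=J^\pm,G^\pm$, is redundant unless $n$ equals the charge of $x$. Supersymmetry and charge conjugation take care of the other quadratic fields. The six that survive are too light to be products, so they are all needed.

\subsection{The orbifold of the universal algebra}
The second result is Theorem 5.4 of \cite{CLR}, where it is proved for $k\neq0,-2$. We do not need this restriction.

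\begin{thm}\label{thm:B}
For all $k\neq4,16$, the vertex algebra $V^k(\nf)^\sigma$ is of type
\[
\mathcal W\big(1,2^4,3^2,4^5;\tfrac32^2,\tfrac52^4,\tfrac72^4\big).
\]
For $k=4$ a minimal strong generating set has two more odd fields of weight $\frac92$. For $k=16$ it has one more even field of weight $4$ and two more odd fields of weight $\frac92$.
\end{thm}

Here the decoupling relations and computer checks of \cite{CLR} are replaced by four formulas, which we derive in full. The generators are listed in Theorems \ref{thm:enriques} and \ref{thm:universal}, and agree up to scalars with those of \cite{CLR}. We do not revisit the other results of that paper, which concern $U(1)$-orbifolds, simple quotients at other levels, cosets and level-rank duality.

\subsection{Earlier work}
The reduction to quadratic fields, and their elimination by corrections to classical relations, follow the method of \cite{ACL,CLR}. The grouping of generators into multiplets for the zero modes of $Q^\pm$, and the use of charge conjugation, also appear in \cite{CLR}. The quotient by products and derivatives is due to Li and Karel--Li \cite{Li,KL}. The identity $\partial J^+=\no{JJ^+}$ is the differential equation of the Frenkel--Kac vertex operator \cite{FK}. The $\mathbb Z/2\mathbb Z$-orbifold of the affine subalgebra, which contains our relation \eqref{eq:I}, was studied by Al-Ali \cite{Al}. The simplification comes from working modulo products from the start, so that only one field in each multiplet has to be eliminated.

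\subsection{Organization}
Section \ref{sec:background} fixes notation and states Song's theorem. Section \ref{sec:quadratic} contains the reduction to quadratic fields. Theorem \ref{thm:A} is proved in Section \ref{sec:enriques}, and Theorem \ref{thm:B} in Section \ref{sec:universal}. These last two sections are independent of each other.

\section{Background}\label{sec:background}

\subsection{Vertex algebras}
We follow \cite{Kac}, and write $a(z)=\sum a_{(n)}z^{-n-1}$ and $\no{ab}=a_{(-1)}b$. The vacuum is $\vac$, and brackets are supercommutators. For $n\geq0$ the Borcherds identity gives
\begin{equation}\label{eq:borcherds}
(a_{(-1-n)}b)_{(-1)}w=\sum_{j\geq0}\binom{n+j}{j}\Big(a_{(-1-n-j)}b_{(j-1)}w+(-1)^{n+|a||b|}\,b_{(-2-n-j)}a_{(j)}w\Big).
\end{equation}
By the Leibniz rule and skew-symmetry, for $i,j\geq0$ we have
\begin{equation}\label{eq:shift}
a_{(-1-i)}b_{(-1-j)}\vac\equiv(-1)^j\binom{i+j}{j}a_{(-1-i-j)}b,\qquad \no{ab}\equiv(-1)^{|a||b|}\no{ba}
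\end{equation}
modulo derivatives of products of $a$ and $b$.

\subsection{Strong generators}
Let $\cW$ be a vertex superalgebra graded by weights in $\frac12\mathbb Z_{\geq0}$, with $\cW_0=\mathbb C\vac$, and let $\cW_+$ be its part of positive weight. A homogeneous set $\mathcal S\subset\cW_+$ \emph{strongly generates} $\cW$ if the monomials $s^1_{(-n_1)}\cdots s^r_{(-n_r)}\vac$, with $s^i\in\mathcal S$ and $n_i\geq1$, span $\cW$. The \emph{type} of $\cW$ lists, with multiplicities, the weights of the even and then of the odd fields in a minimal such set. Put
\[
C=\operatorname{span}\{\partial a,\ \no{ab}\mid a,b\in\cW_+\}.
\]
The next lemma is standard \cite{Li,KL}.

\begin{lem}\label{lem:C1}
$\mathcal S$ strongly generates $\cW$ if and only if it spans $\cW_+/C$. Hence it is a minimal strong generating set if and only if it maps to a basis of $\cW_+/C$.
\end{lem}

\begin{proof}
Every nonempty monomial other than an element of $\mathcal S$ lies in $C$, which gives one direction. Conversely, let $\mathcal S$ span $\cW_+/C$, and suppose that the span $\cW'$ of the monomials contains all weights below $\Delta$. Since $\partial\cW'\subset\cW'$, it suffices to show that $\cW'$ contains each product $\no{ab}$ of weight $\Delta$ in which $a=s_{(-n)}a'$ is a monomial. By \eqref{eq:borcherds}, this product is a combination of terms $s_{(-m)}w$ and $\no{(\partial^ma')w}$ with $m\geq1$. The former lie in $\cW'$ because $w$ has weight below $\Delta$, and the latter by induction on the length of $a$.
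\end{proof}

\subsection{The vertex algebra $V^k(\nf)$}
We rename the generators $J^+,J^-,J,G^+,G^-,Q^+,Q^-$ of \cite{CLR} as $e,f,h,g,\gb,q,\qb$. For each of these, and for $T$, we write $x_n=x_{(n)}$. The field $T$ is a Virasoro field of central charge $6k$. The others have the following weights $\Delta(x)$ and charges $p(x)$:
\[
\begin{array}{c|ccccccc}
x&e&f&h&g&\gb&q&\qb\\ \hline
\Delta(x)&1&1&1&3/2&3/2&3/2&3/2\\
p(x)&2&-2&0&1&-1&-1&1
\end{array}
\]
The fields of weight $\frac32$ are odd. Apart from the Virasoro relation, the nonzero brackets are
\begin{gather*}
[T_m,x_n]=\big((\Delta(x)-1)m-n\big)x_{m+n-1},\qquad [h_m,x_n]=p(x)\,x_{m+n}\quad(x\neq h),\\
[h_m,h_n]=2km\,\delta_{m+n,0},\qquad [e_m,f_n]=h_{m+n}+km\,\delta_{m+n,0},\\
[e_m,q_n]=g_{m+n},\quad [f_m,g_n]=q_{m+n},\quad [e_m,\gb_n]=-\qb_{m+n},\quad [f_m,\qb_n]=-\gb_{m+n},\\
[g_m,\qb_n]=(m-n)e_{m+n-1},\qquad [q_m,\gb_n]=(m-n)f_{m+n-1},\\
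[g_m,\gb_n]=T_{m+n}+\tfrac{m-n}2h_{m+n-1}+km(m-1)\delta_{m+n,1},\\
[q_m,\qb_n]=T_{m+n}-\tfrac{m-n}2h_{m+n-1}+km(m-1)\delta_{m+n,1}.
\end{gather*}
We call $x_m$ a \emph{creation mode} if $m<0$. By the PBW theorem, the ordered monomials in creation modes, applied to $\vac$, form a basis of $V^k(\nf)$.

Give $e,g$ \emph{degree} $1$, give $f,\gb$ degree $-1$, and give $h,T,q,\qb$ degree $0$. The brackets respect the degree, and $\sigma=(-1)^{\deg}$. We call $h,T,q,\qb$ the \emph{fixed} generators. Charge conjugation is the involution
\[
\theta:\qquad e\leftrightarrow f,\qquad g\leftrightarrow\gb,\qquad q\leftrightarrow-\qb,\qquad h\mapsto-h,\qquad T\mapsto T.
\]
It commutes with $\sigma$. Both $\theta$ and the degree descend to $L_k(\nf)$, since the maximal graded ideal is stable under automorphisms.

\subsection{Global sections}
Our only geometric input is the one used in \cite{CLR}. See \cite[Theorem 1.2 and Section 6]{Son}, and also \cite[Section 5]{LS}.

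\begin{thm}[Song]\label{thm:song}
Let $X=Y/\iota$ be a complex Enriques surface, where $Y$ is a $K3$ surface and $\iota$ is an involution without fixed points. Then $H^0(Y,\Omega^{CdR})\cong L_1(\nf)$, the involution $\iota$ acts as $\sigma$, and $H^0(X,\Omega^{CdR})\cong L_1(\nf)^\sigma$.
\end{thm}

In this identification $h,T,q,\qb$ form the $\mathcal N=2$ structure of \cite{MSV}. In local coordinates where the holomorphic $2$-form is $d\gamma^1\wedge d\gamma^2$, the fields $e$ and $f$ are multiples of $\no{c^1c^2}$ and $\no{b^1b^2}$. The odd fields $c^1,c^2$ anticommute, so in $L_1(\nf)$ we have the familiar relation
\begin{equation}\label{eq:null}
e_{-1}e=0.
\end{equation}

\section{Quadratic fields}\label{sec:quadratic}

In this section $\cW$ is either $V^k(\nf)^\sigma$ or $L_1(\nf)^\sigma$. From now on $\equiv$ denotes congruence modulo $C\subset\cW$. Note that $\theta$ preserves $C$. For $n\geq0$ define
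\[
\begin{array}{lll}
U_n=e_{-1-n}f,\qquad& R_n=e_{-1-n}e\qquad&\text{of weight }n+2,\\[2pt]
A_n=e_{-1-n}\gb,\quad B_n=f_{-1-n}g,\qquad& S_n=e_{-1-n}g&\text{of weight }n+\frac52,\\[2pt]
V_n=g_{-1-n}\gb,& K_n=g_{-1-n}g&\text{of weight }n+3.
\end{array}
\]
Up to the factor $n!$, the fields $U_n,A_n,B_n,V_n,R_n,S_n,K_n$ are the fields $U_{n,0}$, $A_{n,0}$, $B_{n,0}$, $V_{n,0}$, $\Sigma^{(0)+}_{n,0}$, $\Sigma^{(1)+}_{n,0}$, $\Sigma^{(2)+}_{n,0}$ of \cite{CLR}.

\begin{lem}\label{lem:span}
$\cW_+/C$ is spanned by $h,T,q,\qb$ and the quadratic fields
\begin{equation}\label{eq:quadratics}
U_n,\ A_n,\ B_n,\ V_n,\qquad R_{2n},\ S_n,\ K_{2n+1},\qquad \theta R_{2n},\ \theta S_n,\ \theta K_{2n+1}\qquad(n\geq0).
\end{equation}
\end{lem}

\begin{proof}
$\cW_+$ is spanned by the nonempty monomials in creation modes in which an even number of factors come from $e,f,g,\gb$. We use induction on the length, so the factors may be reordered freely. A monomial that begins with a mode of a fixed generator is that generator or lies in $C$. Any other monomial that we need to consider has the form $a_{-1-i}b_{-1-j}w$, with $a,b\in\{e,f,g,\gb\}$ and $w\in\cW$ a monomial. If $w\neq\vac$, then by \eqref{eq:borcherds} it differs by shorter monomials from $(a_{-1-i}b_{-1-j}\vac)_{(-1)}w\in C$. If $w=\vac$, apply \eqref{eq:shift}, which also shows that $R_{2n+1}\equiv K_{2n}\equiv0$.
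\end{proof}

\begin{lem}\label{lem:susy}
For every $a\in\cW_+$, the operator $a_{(0)}$ preserves $C$. Moreover:
\begin{enumerate}
\item If $U_n\equiv0$, then $A_n\equiv B_n\equiv0$ and $V_n\equiv-(n+1)U_{n+1}$.
\item If $n$ is odd and $S_n\equiv0$, then $K_n\equiv R_{n+1}\equiv S_{n+1}\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $a_{(0)}$ is a derivation of the normally ordered product and commutes with $\partial$. It preserves $\cW_+$, because all positive weights are at least $1$. So it preserves $C$. The two statements follow by applying $q_0$ and $\qb_0$, since the brackets and \eqref{eq:shift} give
\begin{align*}
\qb_0U_n&=A_n,& q_0U_n&\equiv(-1)^{n+1}B_n,& q_0A_n&\equiv-V_n-(n+1)U_{n+1},\\
q_0S_n&=-K_n,& \qb_0S_n&\equiv(n+1)R_{n+1},& q_0R_{2n}&\equiv-2S_{2n}.\qedhere
\end{align*}
\end{proof}

\section{Construction of the orbifold at level one}\label{sec:enriques}

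Let $\cW=L_1(\nf)^\sigma$. By Theorem \ref{thm:song}, the following implies Theorem \ref{thm:A}.

\begin{thm}\label{thm:enriques}
A minimal strong generating set for $L_1(\nf)^\sigma$ consists of $h,T,q,\qb$, the odd fields $S_1,\theta S_1$ of weight $\frac72$, and the even fields $R_2,\theta R_2,K_1,\theta K_1$ of weight $4$.
\end{thm}

\begin{proof}
\emph{Generation.} Applying $f_0$ to \eqref{eq:null} gives $-2h_{-1}e+2e_{-2}\vac=0$, that is, $\partial e=\no{he}$. The $(-n)$-th modes of the two sides are
\[
n\,e_{-1-n}=\sum_{j\geq1}h_{-j}e_{j-1-n}+\sum_{j\geq0}e_{-1-n-j}h_j.
\]
Apply this to $x\in\{e,f,g,\gb\}$. Since $h_0x=p(x)x$ and $h_jx=0$ for $j>0$, we obtain
\begin{equation}\label{eq:key}
\big(n-p(x)\big)\,e_{-1-n}x=\sum_{j\geq1}h_{-j}\,e_{j-1-n}x\ \in\ C\qquad(n\geq0).
\end{equation}
The charges of $f,\gb,g,e$ are $-2,-1,1,2$. Therefore $U_n\equiv A_n\equiv0$ for all $n$, while $S_n\equiv0$ for $n\neq1$ and $R_n\equiv0$ for $n\neq2$. By Lemma \ref{lem:susy}, $B_n\equiv V_n\equiv0$ for all $n$, and $K_n\equiv0$ for odd $n\neq1$. Applying $\theta$ and Lemmas \ref{lem:span} and \ref{lem:C1}, we see that the ten fields strongly generate $\cW$.

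\emph{Minimality.} No two of the ten fields have the same weight and charge, so it suffices to show that none of them lies in $C$. The eight generators of $L_1(\nf)$ are nonzero, since each has a nonzero multiple of $\vac$ in its OPE with its conjugate.

The six quadratic fields have degree $\pm2$, and they are nonzero because
\[
f_2S_1=g,\qquad f_3R_2=e,\qquad \gb_3K_1=\big(T_1-\tfrac52h_0+6\big)g=5g.
\]
By the first part, every homogeneous element of $\cW$ of nonzero degree has weight at least $\frac72$. A derivative or a product of nonzero degree therefore has weight at least $\frac92$. So none of these six fields lies in $C$.

In weights at most $2$, the space $C$ is spanned by $\no{hh}$ and $\partial h$. This settles $h,q,\qb$. If $T=\alpha\,\no{hh}+\beta\,\partial h$, then applying $T_1$ to $x=e,f,g$ gives $\Delta(x)=\alpha p(x)^2-\beta p(x)$. The cases $x=e,f$ force $\alpha=\frac14$ and $\beta=0$, which contradicts the case $x=g$.
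\end{proof}

\section{Construction of the orbifold at arbitrary level}\label{sec:universal}

Now let $k\in\mathbb C$ and $\cW=V^k(\nf)^\sigma$. Let $D\subset\cW$ be the sum of $\partial\cW$ and the spaces $x\cW$, where $x$ runs over the creation modes of the fixed generators. Write $\sim$ for congruence modulo $D$. In weights greater than $2$ we have $D\subset C$.

Modulo $D$ we may use \eqref{eq:shift}, and we may remove a creation mode of a fixed generator by commuting it to the left. For example,
\[
e_{-3-n}f_{-1}h\sim[e_{-3-n},h_{-1}]f+e_{-3-n}[f_{-1},h_{-1}]\vac=-2U_{n+3}+2e_{-3-n}f_{-2}\vac\sim-2(n+4)U_{n+3}.
\]

\subsection{Decoupling relations}

\begin{lem}\label{lem:relations}
For $n\geq0$,
\begin{align}
\no{U_nU_0}-\no{R_n\,\theta R_0}&\sim c_n(k)\,U_{n+2},\label{eq:I}\\
\no{U_nV_0}+\no{A_nB_0}&\sim k(n+1)\Big(\tfrac{(n+2)(n+3)}3\,U_{n+3}-V_{n+2}\Big),\label{eq:II}\\
\no{(\theta U_n)S_0}-\no{B_nR_0}&\sim d_n(k)\,S_{n+2},\label{eq:III}\\
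(R_0)_{(0)}B_n&\sim2\big((n+1)k-2n-1\big)S_{n+1}.\label{eq:IV}
\end{align}
Here $c_0(k)=2(16-k)$, $c_1(k)=32+3k$, and $c_n(0)>0$ for all $n$. Also $d_0(k)=4-k$, and $d_n(k)=3(n+1)(2-k)$ for odd $n$.
\end{lem}

\begin{proof}
Put $\ep=(-1)^n$ and $\beta_j=\binom{n+j}j$. We expand each of the six products by \eqref{eq:borcherds}. The nonnegative modes that occur there act as zero, with the following exceptions:
\begin{gather*}
f_0U_0=-h_{-1}f,\quad f_1U_0=(k+2)f,\quad e_0U_0=e_{-1}h,\quad e_1U_0=ke,\\
e_0\theta R_0=2h_{-1}f+2\partial f,\quad e_1\theta R_0=(2k-2)f,\\
f_0V_0=q_{-1}\gb,\quad f_1V_0=\partial f,\quad f_2V_0=2f,\quad e_0V_0=-g_{-1}\qb,\\
\gb_0B_0=f_{-1}(T-\tfrac12\partial h),\quad \gb_1B_0=-f_{-1}h,\quad \gb_2B_0=2kf,\\
e_0B_0=h_{-1}g,\quad e_1B_0=(k+1)g,\\
f_0S_0=-h_{-1}g+e_{-1}q,\quad f_1S_0=(k-1)g,\\
f_0R_0=-2h_{-1}e+2\partial e,\quad f_1R_0=(2k-2)e.
\end{gather*}
In each display below, the terms after $\sim$ are the reductions of the preceding terms, in the same order.

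For \eqref{eq:I}, put $X=e_{-1-n}e_{-1}f_{-1}f$ and $U=U_{n+2}$. Then
\begin{align*}
\no{U_nU_0}&=(X-e_{-1-n}h_{-2}f)-\beta_1e_{-2-n}h_{-1}f+(k+2)\beta_2e_{-3-n}f\\
&\qquad+\ep f_{-2-n}e_{-1}h+\ep k\beta_1f_{-3-n}e\\
&\sim(X+2U)+2\beta_1U+(k+2)\beta_2U+2(n+3)U+k\beta_1U,\\
\no{R_n\,\theta R_0}&=X+2(\beta_1+\ep)e_{-2-n}(h_{-1}f+\partial f)+(2k-2)(\beta_2+\ep\beta_1)e_{-3-n}f\\
&\sim X-2(\beta_1+\ep)(n+4)U+(2k-2)(\beta_2+\ep\beta_1)U.
\end{align*}
The difference is $c_n(k)U$, where
\[
c_n(k)=(n+3)(n+4)+2(n+4)(\beta_1+\ep)+2(\beta_2+\ep\beta_1)-k\big(\beta_2+(2\ep-1)\beta_1\big).
\]
This has the stated values for $n=0,1$, and $c_n(0)>0$ because $\beta_2\geq\beta_1\geq1$.

For \eqref{eq:II}, put $Y=e_{-1-n}f_{-1}g_{-1}\gb$, $U=U_{n+3}$ and $V=V_{n+2}$. Then
\begin{align*}
\no{U_nV_0}&=Y+\beta_1e_{-2-n}q_{-1}\gb+\beta_2e_{-3-n}\partial f+2\beta_3e_{-4-n}f-\ep f_{-2-n}g_{-1}\qb\\
&\sim Y+\beta_1V-3\beta_3U+2\beta_3U+V,\\
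\no{A_nB_0}&=(-Y+e_{-1-n}f_{-1}\partial T)+\beta_1e_{-2-n}f_{-1}(T-\tfrac12\partial h)-\beta_2e_{-3-n}f_{-1}h\\
&\qquad+2k\beta_3e_{-4-n}f+\ep\gb_{-2-n}h_{-1}g+\ep(k+1)\beta_1\gb_{-3-n}g\\
&\sim\big(-Y+(\beta_3-\beta_1)U\big)-(\beta_1^2+6\beta_3)U+2(n+4)\beta_2U\\
&\qquad+2k\beta_3U-V-(k+1)\beta_1V.
\end{align*}
Since $2(n+4)\beta_2=6\beta_3+\beta_1^2+\beta_1$, the sum is $k(2\beta_3U-\beta_1V)$.

For \eqref{eq:III}, put $Z=f_{-1-n}e_{-1}e_{-1}g$ and $S=S_{n+2}$. Then
\begin{align*}
\no{(\theta U_n)S_0}&=Z-\ep e_{-2-n}h_{-1}g+\ep e_{-2-n}e_{-1}q+\ep(k-1)\beta_1e_{-3-n}g\\
&\sim Z+2\ep S+\big(1-\ep(n+2)\big)S+\ep(k-1)\beta_1S,\\
\no{B_nR_0}&=Z-2\ep g_{-2-n}h_{-1}e+2\ep g_{-2-n}\partial e+\ep(2k-2)\beta_1g_{-3-n}e\\
&\sim Z+2S-2(n+2)S+(2k-2)\beta_1S.
\end{align*}
So $d_n(k)=1-\ep n+\ep(n+1)(k-1)-2(n+1)(k-2)$, which has the stated values.

Finally, $(R_0)_{(0)}=2\sum_{j\geq0}e_{-1-j}e_j$. For $j\leq n$ we have $e_{-1-j}e_jB_n=e_{-1-j}h_{j-1-n}g\sim-2S_{n+1}$. For $j=n+1$ we get $\big(1+(n+1)k\big)S_{n+1}$, and the remaining terms vanish. This proves \eqref{eq:IV}.
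\end{proof}

\begin{prop}\label{prop:high}
Every element of $\cW$ of weight at least $5$ lies in $C$.
\end{prop}

\begin{proof}
We first show that $U_{n+1}\equiv V_n\equiv0$ for all $n\geq2$. If $k=0$, this follows from \eqref{eq:I} and Lemma \ref{lem:susy}(1). If $k\neq0$, then \eqref{eq:II} gives
\[
V_n\equiv\tfrac{n(n+1)}3\,U_{n+1}\qquad(n\geq2).
\]
Comparing with Lemma \ref{lem:susy}(1), we see that $U_n\equiv0$ implies $U_{n+1}\equiv0$ for $n\geq2$. By \eqref{eq:I}, $U_2\equiv0$ if $k\neq16$, and $U_3\equiv0$ if $k=16$. The claim follows. Hence $A_n\equiv B_n\equiv0$ for $n\geq3$, and also for $n=2$ if $k\neq16$.

Next let $n\geq3$ be odd. If $k\neq2$, then $S_n\equiv0$ by \eqref{eq:III}. If $k=2$, then $B_{n-1}\equiv0$, so \eqref{eq:IV} gives $2S_n\equiv(R_0)_{(0)}B_{n-1}\equiv0$. By Lemma \ref{lem:susy}(2), also $K_n\equiv R_{n+1}\equiv S_{n+1}\equiv0$. After applying $\theta$, we have covered every field of weight at least $5$ in \eqref{eq:quadratics}.
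\end{proof}

\subsection{Minimality}

\begin{prop}\label{prop:low}
Consider the fields of Lemma \ref{lem:span} that have weight at most $\frac92$. The space of linear relations among them modulo $C$ is spanned by
\[
(16-k)U_2,\quad(16-k)A_2,\quad(16-k)B_2,\quad(4-k)S_2,\quad(4-k)\theta S_2.
\]
\end{prop}

\begin{proof}
In weights at most $2$, the space $C$ is spanned by $\no{hh}$ and $\partial h$, and the PBW theorem shows that there are no relations. Fix a weight $\Delta$ with $2<\Delta\leq\frac92$.

We first find a basis of $\cW/D$ in weight $\Delta$. By the PBW theorem, the quotient of $\cW$ by the spaces $x\cW$ in the definition of $D$ has as a basis the ordered monomials of even length in the creation modes of $e,f,g,\gb$. These modes supercommute on the vacuum in this quotient. In weight $\Delta-1<4$ only monomials of length two occur, so dividing by derivatives just imposes the first rule in \eqref{eq:shift}. Thus $\cW/D$ has a basis in weight $\Delta$ consisting of the fields \eqref{eq:quadratics} of that weight and the monomials of length four. The latter involve no derivatives. They are $e^if^{4-i}$ in weight $4$, and $e^if^{3-i}g$, $e^if^{3-i}\gb$ in weight $\frac92$.

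Next we describe $C/D$. If $a$ is a nonempty monomial in creation modes of fixed generators, then $\no{ab}\in D$ for all $b\in\cW$, by \eqref{eq:borcherds} and induction on the length of $a$. Also $\no{ab}\sim\pm\no{ba}$. Modulo such monomials, $\cW_+$ is spanned in weights at most $\frac52$ by $U_0,R_0,\theta R_0$ of weight $2$ and $A_0,B_0,S_0,\theta S_0$ of weight $\frac52$. Hence $C/D$ is spanned in weight $\Delta$ by the products $\no{ab}$ of that weight with
\[
a\in\{U_0,R_0,\theta R_0\},\qquad b\in\{U_0,R_0,\theta R_0,A_0,B_0,S_0,\theta S_0\}.
\]

By \eqref{eq:borcherds}, each of these products is congruent modulo $D$ to the monomial of length four with the same letters, plus quadratic fields. So the relations we seek are spanned by the differences of two products with the same letters. Up to the order of the factors, the only such differences are
\begin{align*}
\no{U_0U_0}-\no{R_0\,\theta R_0}&\sim2(16-k)U_2,\\
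\no{U_0A_0}-\no{R_0\,\theta S_0}&\sim(16-k)A_2,&
\no{U_0B_0}-\no{(\theta R_0)S_0}&\sim(16-k)B_2,\\
\no{U_0S_0}-\no{R_0B_0}&\sim(4-k)S_2,&
\no{U_0\,\theta S_0}-\no{(\theta R_0)A_0}&\sim(4-k)\theta S_2.
\end{align*}
To check the right hand sides, note that $\theta U_0=U_0-\partial h$, and that $\theta$ and $\qb_0$ preserve $D$. In the left column, the first and third formulas are \eqref{eq:I} and \eqref{eq:III} for $n=0$. The second is obtained by applying $\frac12\qb_0$ to the first, using $\qb_0U_n=A_n$, $\qb_0R_0=0$ and $\qb_0\theta R_0=2\theta S_0$. The right column is obtained by applying $\theta$.
\end{proof}

Lemmas \ref{lem:C1} and \ref{lem:span} and Propositions \ref{prop:high} and \ref{prop:low} now give the following precise form of Theorem \ref{thm:B}.

\begin{thm}\label{thm:universal}
Let $\mathcal S$ consist of $h,T,q,\qb$, the fields $U_n,A_n,B_n,V_n$ for $n=0,1$, and the fields $R_0,R_2,S_0,S_1,K_1$ together with their images under $\theta$. A minimal strong generating set for $V^k(\nf)^\sigma$ is
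\[
\begin{cases}
\mathcal S&\text{if }k\neq4,16,\\
\mathcal S\cup\{S_2,\theta S_2\}&\text{if }k=4,\\
\mathcal S\cup\{U_2,A_2,B_2\}&\text{if }k=16.
\end{cases}
\]
\end{thm}

\begin{rem}
Modulo $C$, the cases $n=0$ of \eqref{eq:II}, \eqref{eq:III} and \eqref{eq:I} agree with the relations (A.1), (A.2) and (A.3) of \cite{CLR}, which were verified there by computer. We have not used those relations.
\end{rem}

\begin{thebibliography}{MSV99}

\bibitem[Al19]{Al}
M.~Al-Ali, \emph{The $\mathbb Z_2$-orbifold of the universal affine vertex algebra}, J. Pure Appl. Algebra \textbf{223} (2019), 5430--5443.

\bibitem[ACL17]{ACL}
T.~Arakawa, T.~Creutzig and A.~R. Linshaw, \emph{Cosets of Bershadsky--Polyakov algebras and rational $\mathcal W$-algebras of type $A$}, Selecta Math. (N.S.) \textbf{23} (2017), 2369--2395.

\bibitem[CLR19]{CLR}
T.~Creutzig, A.~R. Linshaw and W.~Riedler, \emph{Invariant subalgebras of the small $\mathcal N=4$ superconformal algebra}, arXiv:1910.02033.

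\bibitem[FK80]{FK}
I.~B. Frenkel and V.~G. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.

\bibitem[Kac98]{Kac}
V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series, vol.~10, Amer. Math. Soc., 1998.

\bibitem[KL99]{KL}
M.~Karel and H.~Li, \emph{Certain generating subspaces for vertex operator algebras}, J. Algebra \textbf{217} (1999), 393--421.

\bibitem[Li99]{Li}
H.~Li, \emph{Some finiteness properties of regular vertex operator algebras}, J. Algebra \textbf{212} (1999), 495--514.

\bibitem[LS23]{LS}
A.~R. Linshaw and B.~Song, \emph{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II}, Comm. Math. Phys. \textbf{399} (2023), 189--202, arXiv:2109.08338.

\bibitem[MSV99]{MSV}
F.~Malikov, V.~Schechtman and A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. \textbf{204} (1999), 439--473.

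\bibitem[Son21]{Son}
B.~Song, \emph{Vector bundles induced from jet schemes}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2661--2685, arXiv:1609.03688.

\end{thebibliography}

\end{document}
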